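# Geometric Entanglement of Generalized Cluster-XY Models for Blocks of Arbitrary Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the geometric entanglement (GE) of the ground states of all finite-range cluster-XY chains, for every division of the ring into $n$ contiguous blocks, up to an additive constant per block. The overlap is maximized over all block product states, with no assumption of translation invariance or Gaussianity. We prove that the GE equals half the sum of the single-copy entanglements of the blocks, up to an error $Cn$, where $C$ depends only on the interaction range. We evaluate this sum in terms of the zeros of the polynomial that defines the model, uniformly in the couplings. At a critical point with central charge $c$, the GE per block of $L$ sites is $(c/12)\ln L+O(1)$. This proves, for these chains, the law that Botero and Reznik conjectured from numerical data. We also obtain the crossover to the gapped regime in the XY, XzY and cluster-antiferromagnetic models.

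## I. Introduction

The entanglement of a ground state can locate a quantum phase transition, and its dependence on the length scale can reveal the universality class. This dependence is well understood for a single block and its complement. Much less is known when many blocks are considered at once.

Let a ring of $N$ spins be divided into $n\ge2$ arcs $B_1,\dots,B_n$ of lengths $L_1,\dots,L_n$. The geometric entanglement [1] of a state $\Psi$ is

$$
E_G=-\ln\max_{\phi_1,\dots,\phi_n}|\langle\phi_1\otimes\cdots\otimes\phi_n|\Psi\rangle|^2, \tag{1}
$$

where $\phi_i$ is any normalized state of $B_i$. We use natural logarithms. For blocks of equal length $L$ we write $\mathcal E_L=E_G/n$, which is the entanglement left after $\log_2L$ steps of real-space renormalization [2]. For $n=2$, $E_G$ is the single-copy entanglement $S_\infty(B)=-\ln\|\rho_B\|$, where $\rho_B$ is the reduced state of one block.

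Wei et al. computed the GE per site of the XY chain with a uniform product ansatz [3]. Deger and Wei [4] extended the calculation to the generalized cluster-XY models and to $L=2$, checked the form of the closest product state numerically, and left larger blocks open.

For large blocks, Botero and Reznik [5] optimized numerically over translation-invariant Gaussian product states and conjectured that $\mathcal E_L\sim(c/12)\ln L$ at criticality. Orús [6] derived $\mathcal E_L\simeq(c/12)\ln\xi$ for blocks much longer than the correlation length $\xi$, assuming a translation-invariant maximizer. At criticality he obtained the upper estimate $(c/6)\ln L$. Related bounds for matrix product states appear in Ref. [7]. We know of no proof of the critical law for more than two blocks. For two blocks, the law $S_\infty\sim(c/6)\ln L$ is due to Refs. [8], and the von Neumann entropy of finite-range chains is treated in Ref. [9].

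This paper has three aims. First, we prove that every ground state of a finite-range cluster-XY chain satisfies

$$
E_G=\frac12\sum_{i=1}^n S_\infty(B_i)+O(n) \tag{2}
$$

for all block lengths and couplings. Second, we evaluate the right-hand side to the same accuracy. This gives the conjectured critical law and covers crossovers and multicritical points. Third, we apply the result to the finite-range models studied in Ref. [4].

Equation (2) holds without error for a network of bipartite states. Zou et al. [10] found that critical ground states differ from such networks by a universal constant amount of tripartite entanglement. Our proof turns this picture into a bound on overlaps. We deform the subspaces of fermion modes assigned to the blocks until the ground state is exactly a network, and we show that the deformation changes $E_G$ by $O(n)$.

Section II describes the models and bounds the correlations between separated regions. Section III states and proves the main theorem. Section IV treats examples, and Sec. V concludes.

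## II. Cluster-XY models and their ground states

### A. Parameterization and diagonalization

On a ring of $N>2R$ sites, the generalized cluster-XY Hamiltonian [4] of range $R$ is

$$
H=-\sum_{j=1}^N\Big[h\sigma^z_j+\sum_{r=1}^R\big(J^x_r\,\sigma^x_j\sigma^z_{j+1}\cdots\sigma^z_{j+r-1}\sigma^x_{j+r}+J^y_r\,\sigma^y_j\sigma^z_{j+1}\cdots\sigma^z_{j+r-1}\sigma^y_{j+r}\big)\Big]. \tag{3}
$$

The couplings are real and not all zero. We collect them in

$$
f(z)=h-\sum_{r=1}^R\big(J^x_rz^r+J^y_rz^{-r}\big)=A\,z^\kappa\prod_{j=1}^q(z-z_j), \tag{4}
$$

where $z_j\neq0$, $q\le2R$ and $|\kappa|\le R$. Throughout, $C$ and the constants in $O(\cdot)$ depend only on $R$ unless stated otherwise.

Define Majorana operators $\gamma_j=(\prod_{l<j}\sigma^z_l)\sigma^x_j$ and $\tilde\gamma_j=(\prod_{l<j}\sigma^z_l)\sigma^y_j$. In each sector of the parity $\prod_j\sigma^z_j$, the Hamiltonian is quadratic [4,11]:

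$$
H=i\sum_{x,y}t_{xy}\gamma_x\tilde\gamma_y,\qquad t_{xy}=\frac1N\sum_kf(e^{ik})e^{-ik(x-y)}.
$$

The $N$ momenta lie in $\frac{2\pi}N(\mathbb Z+\frac12)$ for even parity and in $\frac{2\pi}N\mathbb Z$ for odd parity. The quasiparticle energies are $2|f(e^{ik})|$.

Put $u(k)=f(e^{ik})/|f(e^{ik})|$, with $u=1$ where $f$ vanishes, and define

$$
\Omega_{xy}=\Omega(x-y)=\frac1N\sum_ku(k)e^{-ik(x-y)}. \tag{5}
$$

The matrix $\Omega$ is real and orthogonal. Since $\Omega(d+N)=\pm\Omega(d)$, moving an arc across the origin changes only signs of rows and columns. With $\gamma'_y=\sum_x\Omega_{xy}\gamma_x$, the quasiparticle vacuum $\Psi_0$ of the sector is fixed by

$$
i\gamma'_y\tilde\gamma_y\,\Psi_0=-\Psi_0\qquad\text{for all }y. \tag{6}
$$

**Ground states.** The vacuum need not have the parity that its sector requires [4]. If there are zero-energy modes, of which there are at most $2R$, a lowest state of the sector differs from $\Psi_0$ only in those modes. Otherwise it is $\Psi_0$ or has one quasiparticle in a combination of the lowest modes. In all cases it has the form

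$$
\Psi_\pm=X\Psi_0, \tag{7}
$$

where $X$ is a unitary acting on at most $2R$ fermion modes.

Away from the zeros of $f$ we can write $u=e^{i\vartheta}$, with

$$
\vartheta'=\kappa+\sum_j\operatorname{Re}\zeta_j=\kappa+\frac q2+\frac12\sum_jp_j,\qquad 
\zeta_j=\frac{e^{ik}}{e^{ik}-z_j},\qquad p_j=\frac{1-|z_j|^2}{|e^{ik}-z_j|^2}. \tag{8}
$$

Each $p_j$ is a signed Poisson kernel, so $\int|p_j|\,dk\le2\pi$. Thus the total variation of $u$, including its jumps, is at most $C$.

### B. Correlations between separated regions

For an operator $X$ with singular values $s_1\ge s_2\ge\cdots$, let

$$
\nu(X)=\sum_js_j(X)^{1/2}.
$$

This quantity does not increase under multiplication by contractions, and it is subadditive by Rotfel'd's inequality [12]. We write $\chi_I$ for the coordinate projection of $\mathbb R^N$ onto a set of sites $I$. The following estimate is a lattice analogue of the nuclearity conditions of quantum field theory [13].

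**Lemma 1.** Let $I$ be an arc, and let $F$ be a set of sites at distance at least $|I|/1000$ from $I$. Then $s_j(\chi_F\Omega\chi_I)\le Cj^{-3}$, and hence $\nu(\chi_F\Omega\chi_I)\le C$. The same holds for $\Omega^T$.

*Proof.* Let $\ell=|I|$ and let $p\ge1$ be an integer. It suffices to show $s_{40Rp+1}\le Cp^{-3}$. For $p\ge\ell$ this follows from the rank, so suppose $w=p/\ell<1$.

Let $\delta(k)$ be the smaller of $1$ and the distance from $k$ to the nearest $\arg z_j$. We have $|\zeta_j|\le C/\delta$ and $\zeta_j'=i(\zeta_j-\zeta_j^2)$. Equation (8) therefore gives $|u^{(m)}|\le C\delta^{-m}$ for $m\le4$.

Choose a smooth function $0\le\theta\le1$ that equals $1$ within distance $w$ of the points $\arg z_j$, vanishes beyond distance $2w$ from them, and satisfies $|\theta^{(m)}|\le Cw^{-m}$. Split $u=(1-\theta)u+\theta u$.

The fourth derivative of $(1-\theta)u$ has $L^1$ norm at most $Cw^{-3}$, so its Fourier coefficients are at most $Cw^{-3}|d|^{-4}$. By Poisson summation and the row and column sum bound, its contribution to $\chi_F\Omega\chi_I$ has norm at most

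$$
C\sum_{|d|\ge\ell/1000}w^{-3}|d|^{-4}\le Cp^{-3}.
$$

The contribution of $\theta u$ is a contraction times the matrix $N^{-1/2}e^{iky}$, with $y\in I$ and $k\in\operatorname{supp}\theta$. Group its rows by the nearest $\arg z_j$, and count $y$ from the start of $I$. Then $|(k-\arg z_j)y|\le2p$. Keep $20p$ terms of the Taylor series of $e^{i(k-\arg z_j)y}$. The resulting matrix has rank at most $40Rp$, and the error in each entry is at most

$$
N^{-1/2}\frac{(2p)^{20p}}{(20p)!}\le N^{-1/2}(e/10)^{20p}.
$$

There are at most $CpN$ entries, so the error has norm at most $Cp^{-3}$. The proof for $\Omega^T$ is the same with $\bar u$ in place of $u$. ∎

## III. Geometric entanglement for arbitrary blocks

The answer depends on how the zeros of $f$ look at a given resolution. For $\ell\ge1$, call $z_j$ *active* if $\big||z_j|-1\big|\le1/\ell$. Link two active zeros if their distance is at most $1/\ell$. Let $m(\ell)$ be the number of connected clusters that contain an odd number of zeros, counted with multiplicity, and put

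$$
\mathcal M(L)=\int_1^Lm(\ell)\,\frac{d\ell}{\ell},\qquad L_i^*=\min(L_i,N-L_i). \tag{9}
$$

**Theorem.** For every ground state of the Hamiltonian (3) and every division of the ring into $n\ge2$ arcs,

$$
\Big|E_G-\frac12\sum_iS_\infty(B_i)\Big|\le Cn,\qquad
\Big|E_G-\frac1{24}\sum_i\mathcal M(L_i^*)\Big|\le Cn. \tag{10}
$$

The constant $C$ depends only on $R$.

Suppose $f$ has $2c$ distinct zeros of odd multiplicity on the unit circle. When all its zeros on the circle are simple, $c$ is the central charge [14]. For fixed $f$ we have $m(\ell)=2c$ for all large $\ell$, which gives the following consequence.

**Corollary.** With constants depending on $f$, but not on $n$ or the block lengths,

$$
E_G=\frac c{12}\sum_i\ln L_i^*+O(n),\qquad \mathcal E_L=\frac c{12}\ln L+O(1). \tag{11}
$$

The rest of this section proves the theorem. We place the Jordan–Wigner origin at a block boundary.

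### A. Changing the partition of the modes

Let $V=\mathbb R^{2N}$ be the space of Majorana operators $\gamma(v)$. A *mode partition* $\mathcal V$ is an orthogonal decomposition $V=\bigoplus_iV_i$ with $\dim V_i=2d_i$. Let $\Pi_i$ be the projection onto $V_i$, and let $\mathrm{Cl}(V_i)$ be the algebra generated by its Majorana operators. An operator is *homogeneous* if it is even or odd.

A *graded product state* is a vector $\Phi$ with $|\Phi\rangle\langle\Phi|=\pi_1\cdots\pi_n$, where each $\pi_i$ is a minimal even projection in $\mathrm{Cl}(V_i)$. Define

$$
\Lambda(\Psi;\mathcal V)=\max_\Phi|\langle\Phi|\Psi\rangle|,\qquad E_F(\Psi;\mathcal V)=-\ln\Lambda(\Psi;\mathcal V)^2 .
$$

In the *physical* partition, $V_i$ is spanned by $\gamma_x,\tilde\gamma_x$ with $x\in B_i$. Its graded product states are the spin product states whose factors have definite parity. Splitting each factor of an arbitrary spin product state into its two parity components gives

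$$
E_G\le E_F\le E_G+n\ln2. \tag{12}
$$

For $\Psi$ of definite parity, let $S_\infty(V_i)$ be minus the logarithm of the largest eigenvalue of its reduced state on $\mathrm{Cl}(V_i)$. By the Schmidt decomposition, this equals $E_F$ for the partition $V_i\oplus V_i^\perp$.

**Lemma 2.** For any state $\Psi$ and any two mode partitions into $n$ parts,

$$
|E_F(\Psi;\mathcal V)-E_F(\Psi;\mathcal V')|\le2\sum_i\nu(\Pi_i-\Pi_i').
$$

*Proof.* Let $\tau$ be the normalized trace. Call $X_1\cdots X_n$ *admissible for* $\mathcal V$ if each $X_i\in\mathrm{Cl}(V_i)$ is homogeneous and $\tau|X_i|\le1$. By the singular value decomposition, such an $X_i$ is a combination of operators $2^{d_i}w_i\pi_i$, with $w_i$ a homogeneous unitary and with nonnegative weights of sum at most one. A product of these operators is $2^N|\Phi'\rangle\langle\Phi|$ for two graded product states. Hence

$$
\Lambda(\Psi;\mathcal V)^2=2^{-N}\max_{\text{admissible}}|\langle\Psi|X_1\cdots X_n|\Psi\rangle|, \tag{13}
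$$

and the maximum is attained with $X_i=2^{d_i}\pi_i$.

We use the standard identification of $\mathrm{Cl}(V)$ with the exterior algebra [15], under which $X_1\cdots X_n=X_1\wedge\cdots\wedge X_n$. For a unit vector $v$, exterior multiplication and contraction act on an operator $X$ of parity $p$ as

$$
\varepsilon(v)X=\tfrac12\big[\gamma(v)X+(-1)^pX\gamma(v)\big],\qquad 
\iota(v)X=\tfrac12\big[\gamma(v)X-(-1)^pX\gamma(v)\big].
$$

Neither map increases $\tau|X|$. If $v\in V_i$, both act only on the $i$th factor, up to a sign, and so preserve admissibility.

For a linear map $M$, let $\Gamma(M)$ be its action on the exterior algebra. If $M$ is a contraction, $\Gamma(M)$ does not increase $\tau|X|$. Indeed, an orthogonal map induces an automorphism, and a diagonal map with entries $m_p\in[0,1]$ induces $\prod_p[m_p+(1-m_p)\iota(e_p)\varepsilon(e_p)]$. The general case follows from the singular value decomposition.

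Take $M=\sum_i\Pi_i'\Pi_i$. Its restriction to $V_i$ is a contraction into $V_i'$. Thus $\Gamma(M)$ takes operators admissible for $\mathcal V$ to operators admissible for $\mathcal V'$.

Put $D=1-M$. Choose orthonormal bases $e_p$ and $e_p'$ adapted to $\mathcal V$ and $\mathcal V'$. Expanding wedge products gives

$$
\mathrm{id}=\Gamma(M+D)=\sum_{|I|=|J|}\pm\det(D_{IJ})\;\varepsilon(e_I')\,\Gamma(M)\,\iota(e_J),
$$

where $D_{IJ}$ is a submatrix in these bases, and $\varepsilon(e'_I)$ and $\iota(e_J)$ are ordered products. By Eq. (13),

$$
\Lambda(\Psi;\mathcal V)^2\le\Lambda(\Psi;\mathcal V')^2\sum_{|I|=|J|}|\det D_{IJ}|.
$$

On $V_i$ we have $D=1-\Pi_i'$, and on $V_i'$ we have $D^T=1-\Pi_i$. Choose the bases to consist of right singular vectors of these restrictions. The column norms $c_p=\|De_p\|$ then satisfy

$$
\sum_p\sqrt{c_p}=\sum_i\nu\big((1-\Pi_i')\Pi_i\big)\le\sum_i\nu(\Pi_i-\Pi_i'),
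$$

and the row norms $r_p=\|D^Te'_p\|$ obey the same bound. Hadamard's inequality, applied to the rows and to the columns, gives

$$
|\det D_{IJ}|\le\prod_{p\in I}\sqrt{r_p}\,\prod_{p\in J}\sqrt{c_p}.
$$

Therefore

$$
\sum_{I,J}|\det D_{IJ}|\le\prod_p(1+\sqrt{r_p})(1+\sqrt{c_p})\le\exp\Big[2\sum_i\nu(\Pi_i-\Pi_i')\Big].
$$

Exchanging the two partitions completes the proof. ∎

### B. Networks of bipartite states

Call $\Psi$ a *network* for $\mathcal V'$ if it is a product of pure states $\psi_\alpha$ of definite parity, each supported in one part of $\mathcal V'$ or shared by two. In the second case we require the shared space to be the sum of its intersections with the two parts, and both intersections to have even dimension. The following elementary fact is an analogue of Finner's inequality [16].

**Lemma 3.** If $\Psi$ is a network for $\mathcal V'$, then $E_F(\Psi;\mathcal V')=\frac12\sum_iS_\infty(V_i')$.

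*Proof.* Let $\lambda_\alpha$ be the largest Schmidt weight of a shared state $\psi_\alpha$. The reduced state of $V_i'$ is a product of even density matrices. Hence $\frac12\sum_iS_\infty(V_i')=-\sum_\alpha\ln\lambda_\alpha$. The product of the leading Schmidt vectors and the unshared factors has squared overlap $\prod_\alpha\lambda_\alpha$ with $\Psi$.

For the converse, apply projections $\pi_1,\pi_2,\dots$ in turn. Just before step $i$, every $\psi_\alpha$ shared by parts $i$ and $j>i$ is still a factor of the state. Its marginal is therefore a factor of the reduced state of $V_i'$. The probability of passing step $i$ is at most the product of the corresponding $\lambda_\alpha$. Each shared state is counted at exactly one step. ∎

### C. Decomposition of the ground state into bonds

Use $(\gamma'_y,\tilde\gamma_y)$ as coordinates on $V=\mathbb R^N\oplus\mathbb R^N$. By Eq. (6), $\Psi_0$ is a product over $y$ in these coordinates. The physical partition becomes

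$$
\Pi_i=P_i\oplus\chi_i,\qquad \chi_i=\chi_{B_i},\qquad P_i=\Omega^T\chi_i\Omega .
$$

**Proposition 4.** There is a mode partition $\Pi_i'=P_i'\oplus\chi_i$ for which $\Psi_0$ is a network and $\sum_i\nu(P_i-P_i')\le Cn$.

*Proof.* We measure the *depth* of a site from a block boundary, starting with depth $1$ for the two adjacent sites.

**Step 1: bonds.** For an ordered pair $\alpha=(i,j)$ of distinct blocks, let $G$ be the set of sites between the right end of $B_i$ and the left end of $B_j$. Put

$$
r^-=\max(|G|,1),\qquad r^+=\lfloor\min(L_i,L_j)/8\rfloor .
$$

Call $\alpha$ a *bond* if $r^-<r^+$. Let $U_t$ be the arc formed by $G$ and the sites of $B_i$ and $B_j$ at depth at most $t$ from those two ends. Define

$$
T_\alpha=U_{r^+}\setminus U_{r^-}\subset B_i\cup B_j,\qquad \chi_\alpha=\chi_{T_\alpha}.
$$

The sets $T_\alpha$ are disjoint. Those at opposite ends of a block cannot meet, because $r^+\le L_i/8$. If two bonds leave the same end, the gap of the farther one contains the partner block of the nearer one. The value $r^-$ of the farther bond then exceeds the value $r^+$ of the nearer one.

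Every block in the gap of a bond is shorter than both members of the bond. A bond is therefore determined by its shorter member and a direction, and there are at most $2n$ bonds.

**Step 2: local estimates.** Put $\Delta_i=P_i-\chi_i$. For $Y\subset B_i$ we have $\chi_Y\Delta_i=-\chi_Y\Omega^T(1-\chi_i)\Omega$. For $Y\subset B_i^c$ we have $\chi_Y\Delta_i=\chi_Y\Omega^T\chi_i\Omega$. Lemma 1 gives

$$
\nu(\chi_Y\Delta_i)\le C \tag{14}
$$

in each of two cases:

- $Y$ is an arc in one of $B_i$ and $B_i^c$, at distance at least $|Y|/1000$ from the other.
- $Y$ is any set at distance at least $L_i/1000$ from $B_i$.

Let $\alpha=(i,j)$ be a bond, let $l\in\{i,j\}$, and let $r^-\le t\le r^+$. We claim that $\nu(\chi_{U_t}P_l\chi_{U_t^c})\le C$. The rows in $U_t\setminus U_{t/4}$ form two arcs to which Eq. (14) applies. The remaining rows give

$$
\chi_{U_{t/4}}\Omega^T\chi_l\,\big(\chi_{U_{t/2}}+\chi_{U_{t/2}^c}\big)\,\Omega\chi_{U_t^c}.
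$$

The first term contains the factor $\chi_{U_{t/2}}\Omega\chi_{U_t^c}$, and the second contains $\chi_{U_{t/4}}\Omega^T\chi_{U_{t/2}^c}$. The arcs have length at most $3t$ and the separations are at least $t/4$, so Lemma 1 proves the claim. Taking $t=r^\pm$ yields

$$
\nu\big([\chi_\alpha,P_l]\big)\le C. \tag{15}
$$

Let $F$ be the complement of $B_i\cup G\cup B_j$, so that $1-P_i-P_j=\Omega^T(\chi_G+\chi_F)\Omega$. The set $T_\alpha$ is at distance at least $|G|$ from $G$. The arc $U_{r^+}$ has length at most $3r^+$ and is at distance at least $7r^+$ from $F$. Hence

$$
\nu\big(\chi_\alpha(1-P_i-P_j)\chi_\alpha\big)\le C. \tag{16}
$$

**Step 3: the new partition.** Let $Z=\chi_\alpha P_i\chi_\alpha$. By Eq. (15), $Z-Z^2=\chi_\alpha P_i(1-\chi_\alpha)P_i\chi_\alpha$ satisfies $\nu(Z-Z^2)\le C$. Let $Q_{i\alpha}$ be the spectral projection of $Z$ for eigenvalues above $1/2$. Then $|Z-Q_{i\alpha}|\le2(Z-Z^2)$.

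If necessary, add or remove one eigenvector in $\mathbb R^{T_\alpha}$ so that $\operatorname{rank}Q_{i\alpha}+|T_\alpha\cap B_i|$ is even. Set $Q_{j\alpha}=\chi_\alpha-Q_{i\alpha}$. Using Eq. (16), we obtain

$$
\nu(\chi_\alpha P_l\chi_\alpha-Q_{l\alpha})\le C\qquad(l=i,j). \tag{17}
$$

Define

$$
P_i'=\chi_{B_i\setminus\bigcup_\alpha T_\alpha}+\sum_{\alpha\ni i}Q_{i\alpha}.
$$

These projections are mutually orthogonal and sum to one. The state $\Psi_0$ factorizes over the sets $T_\alpha$ and the remaining sites. Each $T_\alpha$ is shared by two parts with even dimensions, so $\Psi_0$ is a network for the new partition.

Let $W_i$ be the complement of $\bigcup_{\alpha\ni i}T_\alpha$. Then

$$
P_i-P_i'=\chi_{W_i}\Delta_i+\sum_{\alpha\ni i}\Big[\chi_\alpha P_i(1-\chi_\alpha)+\big(\chi_\alpha P_i\chi_\alpha-Q_{i\alpha}\big)\Big]. \tag{18}
$$

By Eqs. (15) and (17), the bracketed terms contribute at most $Cn$ to $\sum_i\nu(P_i-P_i')$.

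**Step 4: scales not covered by bonds.** Fix a longest block $B_{i_*}$, and let $i\ne i_*$, so that $N-L_i\ge L_i$. For each end of $B_i$ and each integer $s\ge0$ with $2^{s+4}\le L_i$, consider the *shell* of sites at depth in $[2^s,2^{s+1})$ on both sides of that end.

Equation (14) applies to both arcs of each shell. The sites outside all these shells have depth greater than $L_i/16$ from both ends, so Eq. (14) also applies to them. Consequently

$$
\nu(\chi_{W_i}\Delta_i)\le C(1+N_i),
$$

where $N_i$ counts the shells not contained in any $T_\alpha$ with $\alpha\ni i$.

Consider a shell at the right end with $s\ge2$. Let $B_j$ be the first block to the right with $L_j\ge2^{s+4}$. It is different from $B_i$, because $B_{i_*}$ qualifies. If the gap has fewer than $2^{s-1}$ sites, then $r^-<2^{s-1}$ and $r^+\ge2^{s+1}$. In that case $(i,j)$ is a bond whose set $T_\alpha$ contains the shell.

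An uncovered shell therefore requires a gap of at least $2^{s-1}$ sites, made up of blocks shorter than $2^{s+4}$. For fixed $s$, the gaps belonging to different $i$ are disjoint. The number of these uncovered shells is at most

$$
\sum_{s\ge2}2^{1-s}\sum_{l:\,L_l<2^{s+4}}L_l=\sum_lL_l\sum_{s\ge2:\,2^s>L_l/16}2^{1-s}\le64n.
$$

The left ends obey the same bound, and $s=0,1$ contribute at most $4n$. Thus $\sum_{i\ne i_*}\nu(P_i-P_i')\le Cn$. Finally, $P_{i_*}-P'_{i_*}=-\sum_{i\neq i_*}(P_i-P_i')$, and subadditivity handles the last block. ∎

Apply Lemma 2 to the two $n$-part partitions, and also to each pair of two-part partitions $V_i\oplus V_i^\perp$ and $V'_i\oplus V_i'^\perp$. Together with Lemma 3, this gives

$$
\Big|E_F(\Psi_0;\mathcal V)-\frac12\sum_iS_\infty(V_i)\Big|\le4\sum_i\nu(P_i-P_i')\le Cn. \tag{19}
$$

### D. Entanglement of a single block

It remains to evaluate $S_\infty$ with an error that is uniform in the couplings. For $0\le s\le1$, define

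$$
\varphi_1(s)=-\ln\frac{1+\sqrt{1-s}}2,\qquad\varphi_2(s)=\varphi_1(s^2),
$$

and set both functions equal to $\ln2$ for $s\ge1$. Let $\mathcal S_r(X)=\sum_j\varphi_r(s_j(X))$, so that $\mathcal S_2(X)=\mathcal S_1(X^*X)$.

The reduced state of a block $B$ in $\Psi_0$ is a product of one-mode states with eigenvalues $(1\pm\mu_j)/2$, where $\mu_j$ are the singular values of $\Omega_{BB}$ [17]. Since $\Omega$ is orthogonal, its single-copy entanglement is

$$
S_\infty=\mathcal S_2(K),\qquad K=\chi_{B^c}\Omega\chi_B. \tag{20}
$$

The next lemma uses the rank-one method familiar from spectral shift estimates [18].

**Lemma 5.** For trace-class operators and $r=1,2$, we have $|\mathcal S_r(X)-\mathcal S_r(X')|\le\sqrt2\,\nu(X-X')$.

*Proof.* By the singular value decomposition, it suffices to treat a difference of rank one and norm $\epsilon$. The case $\epsilon>1$ follows from interlacing and $\varphi_r\le\ln2$, so let $\epsilon\le1$.

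Let $n_X(t)$ count the singular values above $t$, so that $\mathcal S_r(X)=\int_0^1\varphi_r'(t)\,n_X(t)\,dt$. The inequalities of Weyl and Mirsky [12] give $|n_X-n_{X'}|\le1$ and $\int|n_X-n_{X'}|\,dt\le\epsilon$. Since $\varphi_r'$ is nonnegative and increasing on $(0,1)$, the change is at most $\varphi_r(1)-\varphi_r(1-\epsilon)\le\sqrt{2\epsilon}$. ∎

**Proposition 6.** In either sector, an arc of $L$ sites in the state $\Psi_0$ has

$$
S_\infty=\tfrac1{12}\,\mathcal M\big(\min(L,N-L)\big)+O(1).
$$

*Proof.* By purity we may take $L\le N/2$, and we may assume $L>8$. Write $X\approx X'$ when $\nu(X-X')\le C$. By Lemma 5, a bounded number of such replacements changes $\mathcal S_r$ by $O(1)$.

We repeatedly use one observation. Suppose the rows of $X$ are divided into groups, and the submatrix of each group has $s_j\le Cj^{-3}$ and norm at most $\epsilon_{\rm group}$. Then

$$
\nu(X)\le\sum_{\rm groups}\sum_j\min(\epsilon_{\rm group},Cj^{-3})^{1/2}\le C\sum_{\rm groups}\epsilon_{\rm group}^{1/6}. \tag{21}
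$$

**Step 1: separating the scales.** The reciprocals of the distances $\big||z_j|-1\big|$ and $|z_j-z_l|$ cut $[1,L/8]$ into at most $C$ intervals. Round the endpoints of each interval inward to integers $a,b$, and retain the range $(a,b]$ if $b\ge100a$. The discarded depths are covered by at most $C$ ranges of the form $[t,200t]$, which contribute $O(1)$ to $\mathcal M(L)$.

By Lemma 1, the columns of $K$ at discarded depths are $\approx0$. So are the columns at depth greater than $L/8$ from both ends.

At one end of $B$, let $\chi^{\rm in}$ and $\chi^{\rm out}$ project onto the sites of depth at most $t\le L/8$ inside and outside $B$. Lemma 1 gives

$$
K\chi^{\rm in}-\chi^{\rm out}K=(1-\chi^{\rm out})K\chi^{\rm in}-\chi^{\rm out}K(1-\chi^{\rm in})\approx0 .
$$

Taking $t=a$ and $t=b$, we find $K\approx\bigoplus K_{a,b}$, with one summand for each end and each retained range. Up to signs of rows and columns,

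$$
(K_{a,b})_{xy}=\Omega\big(\pm(x+y-1)\big),\qquad a<x,y\le b.
$$

Within a retained range, each of the distances above is either at most $1/b$ or at least $1/a$. Thus the active zeros form clusters of diameter at most $1/b$, and different clusters are at least $1/a$ apart. The number $m$ of odd clusters is constant on $(a,b)$. It suffices to prove

$$
\mathcal S_2(K_{a,b})=\frac m{24}\ln\frac ba+O(1). \tag{22}
$$

**Step 2: the kernel.** For each cluster $\mathsf c$, let $k_{\mathsf c}$ be the argument of one of its zeros. We claim that there are phases $\omega_{\mathsf c}$ such that, for $a\le|d|\le2b$,

$$
\Omega(d)=\frac1{i\pi d}\sum_{\mathsf c\ {\rm odd}}\omega_{\mathsf c}e^{-ik_{\mathsf c}d}
+O\Big(\frac1{|d|}\Big[\frac a{|d|}+\Big(\frac{|d|}b\Big)^{1/3}\Big]\Big). \tag{23}
$$

Replacing $u$ by its right-continuous version changes $\Omega(d)$ by $O(1/N)$. Summation by parts gives

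$$
N(1-e^{-2\pi id/N})\,\Omega(d)=\sum_k\big[u(k)-u(k-2\pi/N)\big]e^{-ikd}.
$$

Since $u$ has bounded variation, it follows that

$$
\Omega(d)=\frac1{2\pi id}\int e^{-ikd}\,du(k)+O(1/N). \tag{24}
$$

In particular $\Omega(d)=O(1/|d|)$, which proves Eq. (23) when $|d|>b/1000$.

For $|d|\le b/1000$, put $w=(d^2b)^{-1/3}$. Then $100/b\le w\le1/(4a)$. The windows $|k-k_{\mathsf c}|\le w$ are disjoint and contain all the jumps of $u$.

In Eq. (8), an inactive zero has $|p_j|\le1+2a$ everywhere. An active zero has $|p_j|\le C/(bw^2)$ outside its own window. Each $p_j$ is monotone on two half-circles. Hence, outside the windows, both the supremum and the variation of $\vartheta'$ are at most $C[a+1/(bw^2)]$. The same holds for $u'=i\vartheta'u$, because $\int|\vartheta'|\le C$. Integration by parts bounds the outside contribution to the integral in Eq. (24) by

$$
\frac{C}{|d|}\Big[a+\frac1{bw^2}\Big]=C\Big[\frac a{|d|}+\Big(\frac{|d|}b\Big)^{1/3}\Big].
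$$

The window of $\mathsf c$ contributes

$$
e^{-ik_{\mathsf c}d}\big[u(k_{\mathsf c}+w)-u(k_{\mathsf c}-w)\big]+O(w|d|).
$$

For a zero in this cluster,

$$
e^{i(k_{\mathsf c}\pm w)}-z_j=\pm iwe^{ik_{\mathsf c}}\big[1+O\big(w+1/(bw)\big)\big].
$$

The phases of all other factors of $f$ vary by $O(aw+1/(bw))$ across the window. Therefore

$$
u(k_{\mathsf c}\pm w)=(\pm1)^{|\mathsf c|}\omega_{\mathsf c}+O\big(aw+1/(bw)\big),
$$

where $|\mathsf c|$ is the number of zeros in the cluster and $\omega_{\mathsf c}$ does not depend on $d$. Since $w|d|=(|d|/b)^{1/3}$, $aw\le a/|d|$ and $1/(bw)=(|d|/b)^{2/3}$, Eq. (23) follows.

**Step 3: separating the clusters.** On the indices $a<x,y\le b$, define

$$
\mathsf H_{xy}=\frac1{\pi(x+y)},\qquad D_{\mathsf c}=\operatorname{diag}(e^{\mp ik_{\mathsf c}x}).
$$

Hilbert's inequality gives $\|\mathsf H\|\le1$. The leading term of Eq. (23) corresponds to $K^0=\sum_{\mathsf c\ {\rm odd}}K_{\mathsf c}$, where $K_{\mathsf c}$ is a phase times $D_{\mathsf c}\mathsf HD_{\mathsf c}$.

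Group the rows into the ranges $\ell<x\le2\ell$, with $\ell=a,2a,4a,\dots$ and $\ell<b$. Each group of $K_{a,b}$ has $s_j\le Cj^{-3}$ by Lemma 1. Each group of $\mathsf H$ has geometrically decaying singular values, because

$$
\frac1{x+y}=\sum_{p\ge0}\frac{(3\ell/2-x)^p}{(y+3\ell/2)^{p+1}} \tag{25}
$$

is a sum of rank-one kernels with norms at most $C3^{-p}$. By Eq. (23), the group $\ell$ of $K_{a,b}-K^0$ has Hilbert–Schmidt norm at most $C[a/\ell+(\ell/b)^{1/3}]$. Equation (21) now gives $K_{a,b}\approx K^0$.

For different clusters, $K_{\mathsf c}^*K_{\mathsf c'}$ and $K_{\mathsf c}K_{\mathsf c'}^*$ have the singular values of $\mathsf HD\mathsf H$, where $D=\operatorname{diag}(e^{i\theta x})$ and $|1-e^{i\theta}|\ge1/(2a)$. Abel summation gives

$$
|(\mathsf HD\mathsf H)_{xy}|\le\frac{Ca}{(x+a)(y+a)}.
$$

The group $\ell$ of this matrix thus has norm at most $C(a/\ell)^{1/2}$, and it inherits the singular value decay of $\mathsf H$. By Eq. (21), $\mathsf HD\mathsf H\approx0$.

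The operator $\sum_{\mathsf c}K_{\mathsf c}^*K_{\mathsf c}$ has the same nonzero eigenvalues as the block matrix $[K_{\mathsf c}K_{\mathsf c'}^*]$. Dropping the cross terms twice, we obtain

$$
\mathcal S_2(K^0)=\mathcal S_1\Big(\sum_{\mathsf c}K_{\mathsf c}^*K_{\mathsf c}\Big)+O(1)
=\mathcal S_1\big([K_{\mathsf c}K_{\mathsf c'}^*]\big)+O(1)=m\,\mathcal S_2(\mathsf H)+O(1).
$$

**Step 4: the Hilbert matrix.** We use its classical logarithmic diagonalization [19] and keep track of the errors. Regard $\mathsf H$ as the operator on $L^2(a,b)$ with kernel $1/[\pi(\lceil x\rceil+\lceil y\rceil)]$. This differs from $1/[\pi(x+y)]$ by $O((x+y)^{-2})$, so the group $\ell$ of the difference has norm at most $C/\ell$. By Eqs. (21) and (25), the difference is $\approx0$.

Substitute $x=ae^s$ and put $\beta=\ln(b/a)$. The continuous operator becomes the operator on $L^2(0,\beta)$ with kernel $\mathsf w(s-s')$, where

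$$
\mathsf w(s)=\frac1{2\pi\cosh(s/2)},\qquad \int_{\mathbb R}\mathsf w(s)e^{i\omega s}\,ds=\frac1{\cosh\pi\omega}.
$$

We replace this kernel by its periodization $\sum_{p\in\mathbb Z}\mathsf w(s-s'+p\beta)$. On the rows $l\le s\le l+1$, the added kernel and its first three $s$-derivatives have $L^2(ds')$ norm at most $C(e^{-l/2}+e^{-(\beta-l)/2})$. Piecewise quadratic approximation in $s$ bounds the $j$th singular value of this group by the same quantity times $Cj^{-3}$. Summing over $l$ shows that the added operator is $\approx0$.

The periodic operator has eigenvalues $1/\cosh(2\pi^2j/\beta)$ for $j\in\mathbb Z$. Since $\varphi_2(1/\cosh\pi\omega)=\ln(1+e^{-2\pi|\omega|})$,

$$
\mathcal S_2(\mathsf H)=\sum_{j\in\mathbb Z}\ln\big(1+e^{-4\pi^2|j|/\beta}\big)+O(1)
=\frac{\beta}{2\pi^2}\int_0^\infty\ln(1+e^{-t})\,dt+O(1)=\frac\beta{24}+O(1).
$$

This proves Eq. (22). Summing over the retained ranges and the two ends proves the proposition. ∎

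### E. Completion of the proof

Equation (19) and Proposition 6 give, in either sector,

$$
E_F(\Psi_0;\mathcal V)=\frac1{24}\sum_i\mathcal M(L_i^*)+O(n). \tag{26}
$$

The unitary $X$ in Eq. (7) is a sum of at most $2^{4R}$ Majorana monomials, each of degree at most $4R$ and with coefficient of modulus at most one. Every factor can be written as $\gamma(v)=\sum_i\gamma(\Pi_iv)$, with $\sum_i\|\Pi_iv\|\le\sqrt n$. A Majorana operator belonging to one part maps graded product states to graded product states. Applying this to $X$ and $X^\dagger$ yields

$$
|E_F(\Psi_\pm;\mathcal V)-E_F(\Psi_0;\mathcal V)|\le4R\ln(4n).
$$

Every ground state has the form $\Psi=c_+\Psi_++c_-\Psi_-$. Graded product states have definite total parity, so

$$
\Lambda(\Psi;\mathcal V)=\max_\pm|c_\pm|\,\Lambda(\Psi_\pm;\mathcal V),\qquad\max_\pm|c_\pm|^2\ge\tfrac12.
$$

Equation (26) therefore holds for $\Psi$, and Eq. (12) gives the second bound in Eq. (10). Applied to the two blocks $B_i$ and $B_i^c$, that bound reads $S_\infty(B_i)=\mathcal M(L_i^*)/12+O(1)$. Summing over $i$ gives the first bound. ∎

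The order of the error in Eq. (2) is optimal. The GHZ ground state of $-\sum_j\sigma_j^x\sigma_{j+1}^x$ has $E_G=\ln2$, while $\frac12\sum_iS_\infty(B_i)=\frac n2\ln2$.

## IV. Examples

For equal blocks, the theorem reads $\mathcal E_L=\mathcal M(L)/24+O(1)$, uniformly in $n\ge2$. Each example therefore requires only the zeros of $f$.

### A. XY model with Z-mediated interaction

With anisotropy $r$ and $p-1$ mediating sites,

$$
f(z)=h-\frac{1+r}2z^p-\frac{1-r}2z^{-p}.
$$

The standard XY model has $p=1$, and the XzY model has $p=2$. Fix $0<r\le1$ and take $h$ near $1$. There are $p$ well-separated zeros whose distance from the unit circle is comparable to $|h-1|$, and the others stay away from it. Hence

$$
\mathcal E_L=\frac p{24}\ln\min\Big(L,\frac1{|h-1|}\Big)+O(1), \tag{27}
$$

with a constant depending on $p$ and $r$. The coefficient at the Ising transition is $1/24\approx0.0417$, compared with the numerical value $0.043$ of Ref. [5]. At the transition out of the symmetry-protected phase of the XzY model it is $1/12$.

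For $p=1$, $r\ge0$ and $h^2+r^2\le1$, the two zeros are

$$
z_\pm=\frac{h\pm i\sqrt{1-h^2-r^2}}{1+r}.
$$

Their distance from the unit circle is comparable to $r$. They count as two odd clusters only when both are active and they are resolved from each other. With $\ln_+x=\max(\ln x,0)$, this gives

$$
\mathcal E_L=\frac1{12}\ln_+\Big[\sqrt{1-h^2-r^2}\;\min\Big(L,\frac1r\Big)\Big]+O(1). \tag{28}
$$

Here the constant is absolute. This formula covers the XX line, the Barouch–McCoy circle, and the multicritical point $(r,h)=(0,1)$ where they meet.

### B. GHZ-cluster model

For the model of Wolf et al. [20], in the parameterization of Ref. [4],

$$
f(z)=\big[(1+g)+(g-1)z\big]^2.
$$

Every cluster of zeros is even, so $m(\ell)=0$ at all scales. Thus $\mathcal E_L$ is bounded uniformly in $L$ and $g$, including at the transition $g=0$. This agrees with the matrix product form of the ground state.

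### C. Cluster-antiferromagnetic model

For $H=-\sum_j\sigma^x_{j-1}\sigma^z_j\sigma^x_{j+1}+\lambda\sum_j\sigma^y_j\sigma^y_{j+1}$ [4,21], we have $f(z)=-z^2+\lambda z^{-1}$. Its zeros are the three cube roots of $\lambda$. For $|\lambda|\le2$,

$$
\mathcal E_L=\frac18\ln\min\Big(L,\frac1{\big|1-|\lambda|\big|}\Big)+O(1), \tag{29}
$$

with an absolute constant. The coefficient corresponds to $c=3/2$.

## V. Conclusion

We have determined the GE of finite-range cluster-XY ground states for arbitrary contiguous blocks, up to a constant per block, with the maximum taken over all product states. It equals half the sum of the single-copy entanglements. Its growth under coarse graining is governed by the number $m(\ell)$ of odd clusters of zeros, so that $m(\ell)/2$ acts as a scale-dependent central charge. At criticality this proves the Botero–Reznik law for these chains and extends it to unequal blocks.

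The theorem does not determine the bounded term or identify the exact closest product state. Its constant depends on the interaction range, so it does not cover the halfway models of Ref. [4]. Whether Eq. (2) also holds for interacting critical chains remains open.
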